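\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\cS{{\mathcal S}}
\def\fB{{\mathfrak B}}
\def\Z{\mathbb{Z}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\vec#1{\mathbf{#1}}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Points on Markoff-Hurwitz and Dwork Hypersurfaces]
{An Elementary Count of Integer Points on Generalised
Markoff-Hurwitz and Dwork Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f_1,\ldots,f_n\in\Z[X]$, and let $a\ne0$ and $k_1,\ldots,k_n\ge1$
be integers. We show that the equation
$$
f_1(x_1)+\ldots+f_n(x_n)=ax_1^{k_1}\ldots x_n^{k_n}
$$
has $O(h^{n-\fl{n/3}+\varepsilon})$ solutions in nonzero integers in any
cube of side $h$, uniformly in the polynomials and in the position of the
cube. This contains the bounds which Chang and Shparlinski obtained from
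mixed character sums. The proof uses only the divisor bound and the fact
that two points determine a line. For fixed polynomials of degree at most
$d$ we also obtain the bound $O(h^{d+\varepsilon})$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a hypersurface in $n$ variables is how many integer
points it can have in a cube
\begin{equation}
\label{eq:box}
\fB=[u_1+1,u_1+h]\times\ldots\times[u_n+1,u_n+h],
\end{equation}
where $u_1,\ldots,u_n$ and $h\ge1$ are integers. Outside the range of the
circle method~\cite{Birch}, results for wide classes of hypersurfaces, such
as those of~\cite{BHS,Mar}, save a bounded power of $h$ over the trivial
estimate $h^n$.

More can be saved for the equation
\begin{equation}
\label{eq:MHD}
f_1(x_1)+\ldots+f_n(x_n)=ax_1^{k_1}\ldots x_n^{k_n},
\end{equation}
in which $f_1,\ldots,f_n\in\Z[X]$, the coefficient $a$ is a nonzero integer
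and $k_1,\ldots,k_n$ are positive integers. When every $k_i$ equals $1$,
the choice $f_i(X)=X^2$ gives the {\it Markoff-Hurwitz hypersurface\/} and
the choice $f_i(X)=X^n$ gives the {\it Dwork hypersurface\/}. As
in~\cite{ChSh}, we write $N^*_{a,\vec f,\vec k}(\fB)$ for the number of
integer solutions of~\eqref{eq:MHD} in $\fB$ with $x_1\ldots x_n\ne0$.

For the Markoff-Hurwitz equation and cubes centred at the origin, an
asymptotic formula is due to Gamburd, Magee and Ronan~\cite{GMR}. For
shifted cubes and odd exponents $k_i$, Shparlinski~\cite{Shp} used
character sums modulo a prime to save a factor $h^{4-\varepsilon}$ when $n$
is large. Chang and Shparlinski~\cite{ChSh} then obtained savings which
grow with $n$. Their main result~\cite[Theorem~1]{ChSh} states that if the
$k_i$ are odd, $\deg f_i\le d$ for all $i$, and $r\ge1$ is an integer, then
\begin{equation}
\label{eq:CS1}
N^*_{a,\vec f,\vec k}(\fB)\ll h^{n-4r/9}
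\end{equation}
whenever $\max_i|u_i|\le\exp(C(r)h^{4/9})$ for a suitable constant $C(r)$
and
\begin{equation}
\label{eq:CS1 n}
n>(d+1)(d+2)2^r\max\{2r,3r-9/2\}+2.
\end{equation}
A companion result~\cite[Theorem~2]{ChSh}, which covers the Dwork
hypersurface, gives
\begin{equation}
\label{eq:CS2}
N^*_{a,\vec f,\vec k}(\fB)\ll h^{n-r/3}
\end{equation}
for odd $k_i$ when $r\le\min_i\deg f_i$, $\max_i|u_i|\le\exp(Ch^{1/3})$ and
$n>2r^3+1$. Both proofs replace~\eqref{eq:MHD} by a congruence. They rest
on estimates for short mixed character sums, to square-free moduli
for~\eqref{eq:CS1} and to prime-power moduli for~\eqref{eq:CS2}. We know of
no other proof of either bound.

In this note we work with the equation itself, and obtain both bounds from
one short counting argument.

Below, $\varepsilon>0$ is arbitrary, and $U\ll V$ and $U=O(V)$ both mean
that $|U|\le cV$. In our results $c$ depends only on $n$, $k_1,\ldots,k_n$
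and $\varepsilon$, unless we say otherwise. In particular, it never depends
on $a$, on $\fB$ or on the coefficients of the $f_i$.

\begin{thm}
\label{thm:Main}
Let $n\ge3$, let $f_1,\ldots,f_n\in\Z[X]$ have arbitrary degrees, and let
$a\ne0$ and $k_1,\ldots,k_n\ge1$ be integers. Then every cube $\fB$ of the
form~\eqref{eq:box} satisfies
$$
N^*_{a,\vec f,\vec k}(\fB)\ll h^{n-\fl{n/3}+\varepsilon}.
$$
\end{thm}

To deduce~\eqref{eq:CS1} and~\eqref{eq:CS2}, note that~\eqref{eq:CS1 n}
forces $n>8r$, and that $2r^3+1\ge3r$. So $\fl{n/3}\ge r$ in both cases,
and Theorem~\ref{thm:Main} with $\varepsilon=1/2$ gives
$$
N^*_{a,\vec f,\vec k}(\fB)\ll h^{n-r+1/2}\le h^{n-4r/9}\le h^{n-r/3}.
$$
The conditions on the degrees, on the parity of the $k_i$ and on the size
of the $u_i$ are not needed.

If the bound is allowed to involve the coefficients of the $f_i$, then the
exponent can be made independent of $n$.

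\begin{thm}
\label{thm:Degree}
Let $d,H\ge1$ be integers, and let $f_1,\ldots,f_n\in\Z[X]$ have degrees at
most $d$ and coefficients of absolute value at most $H$. Let $a\ne0$ and
$k_1,\ldots,k_n\ge1$ be integers. Then every cube $\fB$ of the
form~\eqref{eq:box} satisfies
$$
N^*_{a,\vec f,\vec k}(\fB)\ll Hh^{d+\varepsilon},
$$
where the implied constant may also depend on $d$.
\end{thm}

For $f_1(X)=\ldots=f_n(X)=X^d$ and $u_1=\ldots=u_n$, the bound
$h^{d(d+1)/2+o(1)}$ is given in~\cite[Theorem~3]{ChSh}. Its proof is the
closest precedent for ours. It counts the possible values of the monomial
in~\eqref{eq:MHD}, and then uses a result of Chang~\cite{Chang} to show that
each value is taken $h^{o(1)}$ times. We prove a statement of the latter
kind for all cubes in Section~\ref{sec:mult}. For Theorems~\ref{thm:Main}
and~\ref{thm:Degree} we apply it to blocks of variables rather than to the
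whole monomial.

\section{Divisors and Multiplicative Equations}
\label{sec:mult}

The only result we quote is the divisor bound~\cite[Theorem~315]{HW}: for
each $\delta>0$, an integer $M\ne0$ has $O(|M|^\delta)$ divisors, with a
constant depending only on $\delta$.

We first count large divisors in a short interval. Comparing the product of
several such divisors with their differences is a classical device;
see~\cite{CJ,Let} for finer results on divisors in short intervals.

\begin{lem}
\label{lem:Div}
Let $K,h\ge1$, $M\ne0$ and $u$ be integers. The number of integers
$v\in[u+1,u+h]$ with
$$
v\mid M\mand |v|^K\ge|M|
$$
is $O(h^\varepsilon)$, with a constant depending only on $K$ and
$\varepsilon$.
\end{lem}

\begin{proof}
We may assume that there are $K+1$ distinct such integers $v_0,\ldots,v_K$.
Put
$$
\Delta=\prod_{0\le i<j\le K}|v_i-v_j|,
$$
so that $1\le\Delta\le h^{K^2}$. We claim that $v_0\ldots v_K$ divides
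$M\Delta$. Indeed, given a prime $p$, choose $v_i$ of largest $p$-adic
order. The power of $p$ in $v_i$ divides $M$, and for each $j\ne i$ the
power of $p$ in $v_j$ divides $v_i-v_j$. This proves the claim, and hence
$$
|M|^{1+1/K}\le|v_0\ldots v_K|\le|M|h^{K^2}.
$$
Thus $|M|\le h^{K^3}$. By the divisor bound with $\delta=\varepsilon/K^3$,
the integer $M$ has only $O(h^\varepsilon)$ divisors altogether.
\end{proof}

When all the exponents are $1$ and all the intervals coincide, the next
lemma follows from~\cite[Proposition~3]{Chang}, which is quoted in that form
in~\cite[Lemma~13]{ChSh}.

\begin{lem}
\label{lem:Prod}
Let $n\ge1$ and $k_1,\ldots,k_n\ge1$ be integers. Uniformly over integers
$M\ne0$ and cubes $\fB$ of the form~\eqref{eq:box}, the equation
$$
x_1^{k_1}\ldots x_n^{k_n}=M
$$
has $O(h^\varepsilon)$ integer solutions in $\fB$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ there are at most two solutions. Let
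$n\ge2$ and $K=k_1+\ldots+k_n$. If $x_j$ is a coordinate of largest absolute
value in a solution, then $x_j\mid M$ and $|x_j|^K\ge|M|$. By
Lemma~\ref{lem:Div} there are $O(h^{\varepsilon/2})$ possibilities for the
pair $(j,x_j)$. For each of them the other coordinates satisfy
$\prod_{i\ne j}x_i^{k_i}=M/x_j^{k_j}$, and by the induction hypothesis they
can be chosen in $O(h^{\varepsilon/2})$ ways.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}
\label{sec:main}

For an integer $s$ with $1\le s<n$, we split the variables into the blocks
$\vec y=(x_1,\ldots,x_s)$ and $\vec z=(x_{s+1},\ldots,x_n)$ and put
\begin{align*}
A(\vec y)&=\sum_{i\le s}f_i(x_i), & P(\vec y)&=\prod_{i\le s}x_i^{k_i},\\
B(\vec z)&=\sum_{i>s}f_i(x_i), & Q(\vec z)&=\prod_{i>s}x_i^{k_i}.
\end{align*}
Then~\eqref{eq:MHD} reads
\begin{equation}
\label{eq:split}
A(\vec y)+B(\vec z)=aP(\vec y)Q(\vec z).
\end{equation}
Let $\cS$ be the set of solutions $(\vec y,\vec z)$ counted by
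$N^*_{a,\vec f,\vec k}(\fB)$. On this set $P(\vec y)$ and $Q(\vec z)$ are
nonzero integers.

Let $\cS_1$ consist of those $(\vec y,\vec z)\in\cS$ for which there is a
solution $(\vec y,\vec z')\in\cS$ with $Q(\vec z')\ne Q(\vec z)$.
Subtracting the two instances of~\eqref{eq:split} gives
$$
P(\vec y)=\frac{B(\vec z)-B(\vec z')}{a\left(Q(\vec z)-Q(\vec z')\right)}.
$$
There are at most $h^{2(n-s)}$ pairs $(\vec z,\vec z')$. Each determines
$P(\vec y)$, and so by Lemma~\ref{lem:Prod} leaves $O(h^\varepsilon)$
choices of $\vec y$. Therefore
\begin{equation}
\label{eq:S1}
\#\cS_1\ll h^{2(n-s)+\varepsilon}.
\end{equation}

In $\cS\setminus\cS_1$, solutions with the same $\vec y$ have the same value
of $Q(\vec z)$. There are at most $h^s$ vectors $\vec y$, and by
Lemma~\ref{lem:Prod} each leaves $O(h^\varepsilon)$ choices of $\vec z$.
Therefore
\begin{equation}
\label{eq:S2}
\#(\cS\setminus\cS_1)\ll h^{s+\varepsilon}.
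\end{equation}

We take $s=n-\fl{n/3}$, so that $2(n-s)\le s$. Adding~\eqref{eq:S1}
and~\eqref{eq:S2} proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:Degree}}

For $n\le d$ the trivial bound $h^n$ suffices, so let $n>d$. The hypotheses
are unaffected by relabelling the variables. At the cost of a factor $n!$,
it is therefore enough to count the solutions with
$$
|x_1|\ge\ldots\ge|x_n|\ge1.
$$
In the notation of Section~\ref{sec:main} with $s=d$, such a solution
satisfies
$$
|aP(\vec y)|\ge|x_{d+1}|^d\mand |B(\vec z)|\le n(d+1)H|x_{d+1}|^d.
$$
Dividing~\eqref{eq:split} by $aP(\vec y)$, we find that
$$
\left|Q(\vec z)-\frac{A(\vec y)}{aP(\vec y)}\right|\le n(d+1)H.
$$
So each of the at most $h^d$ vectors $\vec y$ allows $O(H)$ values of the
nonzero integer $Q(\vec z)$. By Lemma~\ref{lem:Prod}, each value arises from
$O(h^\varepsilon)$ vectors $\vec z$, and the theorem follows. \qed

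\section{Comments}

The proof of Theorem~\ref{thm:Main} is an incidence count.
Equation~\eqref{eq:split} says that the point $(Q(\vec z),B(\vec z))$ lies
on the line $Y=aP(\vec y)X-A(\vec y)$, and Lemma~\ref{lem:Prod} limits how
often a point or a line is repeated. Separating the lines which contain two
distinct points from the others is standard; it is the simplest case of the
counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Incidences were
brought into problems on sums and products by Elekes~\cite{Ele}. Our proof
uses no property of the $f_i$, so Theorem~\ref{thm:Main} holds for arbitrary
functions $f_i:\Z\to\mathbb C$.

For the Markoff-Hurwitz hypersurface, Theorem~\ref{thm:Degree} gives
$O(h^{2+\varepsilon})$ in every dimension, while the saving in the exponent
of~\eqref{eq:CS1} is of order $\log n$. For the Dwork hypersurface,
Theorem~\ref{thm:Main} saves $\fl{n/3}-\varepsilon$, while the saving
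in~\eqref{eq:CS2} is of order $n^{1/3}$. On the other hand, our argument
does not recover the estimates of~\cite{ChSh} for character sums or for
congruences.

Apart from $\varepsilon$, the exponent in Theorem~\ref{thm:Main} is best
possible for $n=3$, because the surface $x_1^3+x_2^3+x_3^3=3x_1x_2x_3$
contains the plane $x_1+x_2+x_3=0$. We do not know the best exponent for
large $n$.

Finally, the exponents $k_i$ are positive here, as they are
in~\cite[Theorems~1 and~2]{ChSh}. Theorem~\ref{thm:Degree} does not extend
to exponents of both signs. Indeed, the equation
$$
x_1+\ldots+x_5=3x_1x_2x_3^{-1}x_4x_5^{-1}
$$
has $d=1$, but the points $(v+w,v,v,w,w)$ give $h(h-1)/2$ solutions in
$[1,h]^5$. The same example shows that a sign condition is needed
in~\cite[Theorem~3]{ChSh}, which is stated for arbitrary nonzero exponents.

\end{document}
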